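\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Viscosity Characterization for\\
Recursive Optimal Control of Diffusions Reflected in a Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

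\begin{abstract}
Li and Tang identified the value function of a recursive control problem for reflected diffusions with the unique viscosity solution of a Hamilton--Jacobi--Bellman equation with a nonlinear Neumann condition. We give a short proof, uniqueness included. Take the smallest closed set that almost surely contains the time, the state and the conditional optimal value, for all controls and stopping times. Its top is a subsolution and its bottom is a supersolution, so by comparison it is the graph of a continuous function. No dynamic programming principle, Markov property or estimate of dependence on the initial data is used. The boundary coefficient need not be smooth. We make explicit the continuity of the Hamiltonian, which the original proof uses and without which the statement is false.
\end{abstract}

\section{Introduction}

Fix $T>0$ and a bounded convex domain $D=\{\phi>0\}\subset\R^d$, where $\phi\in C^2_b(\R^d)$, $\partial D=\{\phi=0\}$, and $|\nabla\phi|=1$ on $\partial D$. Write $Q=[0,T]\times\bar D$, and let $\partial_n=\langle\nabla\phi,\nabla\rangle$ be the inward normal derivative. Given $(t,x)\in Q$ and a control $u$ with values in a metric space $U$, the state $X$ evolves in $\bar D$ according to
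\begin{equation}\label{sde}
\left\{\begin{aligned}
&dX_s=b(s,X_s,u_s)\,ds+\sigma(s,X_s,u_s)\,dB_s+\nabla\phi(X_s)\,dK_s,\qquad X_t=x,\\
&K\text{ is continuous and nondecreasing},\qquad K_s=\textstyle\int_t^s\mathbf 1_{\{X_r\in\partial D\}}\,dK_r.
\end{aligned}\right.
\end{equation}
The payoff comes from the generalized backward stochastic differential equation (GBSDE)
\begin{equation}\label{bsde}
-dY_s=f(s,X_s,Y_s,Z_s,u_s)\,ds+g(s,X_s,Y_s)\,dK_s-Z_s\,dB_s,\qquad Y_T=\Phi(X_T).
\end{equation}
The value is $W(t,x)=\esssup_u Y_t^{t,x;u}$. A priori it is random, since $u$ may depend on the noise before time $t$. The corresponding Hamilton--Jacobi--Bellman (HJB) equation is
\begin{equation}\label{hjb}
\left\{\begin{aligned}
&\partial_tW+H(t,x,W,\nabla W,\nabla^2W)=0&&\text{in }[0,T)\times D,\\
&\partial_nW+g(t,x,W)=0&&\text{on }[0,T)\times\partial D,\\
&W(T,\cdot)=\Phi&&\text{on }\bar D,
\end{aligned}\right.
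\end{equation}
where $H=\sup_{a\in U}H^a$ and, for $q=(t,x)$,
\[
H^a(q,y,p,A)=\tfrac12\tr\big(\sigma\sigma^\top(q,a)A\big)+\langle b(q,a),p\rangle+f\big(q,y,\sigma^\top(q,a)p,a\big).
\]
Our purpose is to give a simple proof of the theorem of Li and Tang \cite[Theorem 4.1]{LT}: $W$ is a deterministic continuous function, and it is the only viscosity solution of \eqref{hjb}.

Reflected equations such as \eqref{sde} were solved by Lions and Sznitman \cite{LS}, and GBSDEs are due to Pardoux and Zhang \cite{PZ}. Even without control, continuity of $Y_t^{t,x}$ is delicate, because the measure $dK$ moves with $(t,x)$; see Pardoux and R\u a\c scanu \cite{PR2}. Li and Tang obtain continuity from moment estimates and an integration by parts that requires $g\in C^{1,2,2}$. They show that $W$ is deterministic by the Cameron--Martin argument of Buckdahn and Li \cite{BL}, and they extend Peng's dynamic programming principle (DPP) \cite{Pe}. They then derive the viscosity inequalities from a chain of auxiliary BSDEs, and quote uniqueness from the literature. Xiao and Tian \cite{XT}, who treat games, replace the auxiliary BSDEs by a time change and a representation theorem for generators, but still go through regularity estimates and the DPP. The recent extension to random coefficients by Buckdahn, Li and Li \cite{BLL} also goes through these two steps.

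Here one construction replaces all of these arguments. We form the smallest closed set $\Gamma\subset Q\times\R$ which almost surely contains every triple
\[
(\text{stopping time},\ \text{state at that time},\ \text{conditional optimal value at that time}).
\]
Its top $W^+$ and bottom $W^-$ are deterministic and semicontinuous by construction. It\^o's formula, up to the exit from a small ball, shows that $W^+$ is a subsolution and $W^-$ a supersolution. The comparison principle, which we prove, gives $W^+=W^-$. So $W$ is at once deterministic, continuous and a solution. Apart from standard stochastic calculus, we quote only the solvability of \eqref{sde} and \eqref{bsde}, which is needed to define $W$, and the Crandall--Ishii lemma.

The closest earlier method is the stochastic Perron method of Bayraktar and S\^\i rbu \cite{BS}; see Bayraktar and Li \cite{BaL} for target problems. From it we take the plan of enclosing the value between two semisolutions and obtaining the DPP afterwards. Closing such an argument by comparison goes back to Barles and Perthame \cite{BP}. The set $\Gamma$, which we have not seen used in this way, dispenses with Perron's classes of stochastic semisolutions, their lattice properties, the Dini approximation, and the check that a locally modified function stays in its class. The other ingredients are known: conditional values and pasting of controls (El Karoui \cite{EK}), linearization of BSDEs (El Karoui, Peng and Quenez \cite{EPQ}), the exit-time argument by contradiction (as in Bouchard and Touzi \cite{BT}), and doubling of variables with frozen Neumann data (Barles \cite{B}, and \cite[Section 7B]{CIL}).

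One hypothesis needs care. The proof in \cite{LT} uses the continuity of $H$, but the assumptions listed there do not imply it, and without it the theorem is false. We therefore state it as an assumption. Our other assumptions are those of \cite{LT} or weaker. In particular, $U$ need not be compact, and no continuity in the control is required.

Section 2 collects the general tools. Section 3 sets up the control problem and constructs $W^\pm$. Section 4 proves the theorem and deduces the DPP. The Appendix contains two routine proofs and the counterexample for discontinuous $H$.

\section{Preliminaries}

Let $B$ be the $d$-dimensional Brownian motion on the Wiener space $(\Omega,\cF,P)$, with its augmented filtration $(\cF_s)$. Relations between random variables are understood almost surely, and $|\cdot|$ is the Euclidean norm of a vector or matrix.

In the next two lemmas, $K$ is a continuous nondecreasing adapted process on $[t,T]$ with $K_t=0$ and $Ee^{\mu K_T}<\infty$ for all $\mu$. The first is a special case of \cite[Theorem 1.6]{PZ}; see also \cite[Chapter 5]{PR1}.

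\begin{lemma}\label{exist}
Let $\xi$ be bounded and $\cF_T$-measurable. Let $F(s,y,z)$ and $G(s,y)$ be progressively measurable, uniformly Lipschitz in $(y,z)$, and bounded at $(y,z)=0$. Then
\[
-dY_s=F(s,Y_s,Z_s)\,ds+G(s,Y_s)\,dK_s-Z_s\,dB_s,\qquad Y_T=\xi,
\]
has a unique progressively measurable solution with $E[\sup_s|Y_s|^2+\int_t^T|Z_s|^2ds]<\infty$.
\end{lemma}

The second is the usual comparison argument for BSDEs, localized to an event. It is proved in Section 5.1.

\begin{lemma}\label{linear}
Let $t\le\tau\le\rho\le T$ be stopping times, let $\Lambda\in\cF_\tau$, and let $\Delta$ be continuous and adapted with $E\sup_s|\Delta_s|^2<\infty$. Suppose that on $\Lambda$, between $\tau$ and $\rho$,
\[
-d\Delta_s=F_s\,ds+G_s\,dK_s-N_s\,dB_s,
\]
where $F,G,N$ are progressively measurable, $F\le L(|\Delta|+|N|)$ $ds$-a.e., and $G\le L|\Delta|$ $dK$-a.e. Then
\[
E[\mathbf 1_\Lambda\Delta_\tau^+]\le C\,\|\mathbf 1_\Lambda\Delta_\rho^+\|_{L^2},
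\]
where $C$ depends only on $L$, $T$ and a bound for $Ee^{4LK_T}$. In particular, if $\Delta_\rho\le0$ on $\Lambda$, then $\Delta_\tau\le0$ on $\Lambda$.
\end{lemma}

For a real function $w$ on a compact set $\mathcal O\subset\R^n$, the closed superjet $\bar J^{+}w(\xi)$ consists of the limits of $(\nabla\psi_j(\xi_j),\nabla^2\psi_j(\xi_j))$, where $\psi_j\in C^2(\R^n)$, $w-\psi_j$ has a local maximum relative to $\mathcal O$ at $\xi_j$, and $(\xi_j,w(\xi_j))\to(\xi,w(\xi))$. The closed subjet $\bar J^-w(\xi)$ is defined with minima. The Crandall--Ishii lemma \cite[Theorem 3.2]{CIL} gives the following.

\begin{lemma}\label{CI}
Let $w_1$ and $-w_2$ be upper semicontinuous on $\mathcal O$, let $k>0$, and let $(\xi,\xi')$ maximize $w_1(\xi)-w_2(\xi')-\frac k2|\xi-\xi'|^2$ over $\mathcal O\times\mathcal O$. Then there are symmetric matrices $S,S'$, with eigenvalues in $[-3k,3k]$, such that
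\[
(k(\xi-\xi'),S)\in\bar J^+w_1(\xi),\qquad (k(\xi-\xi'),S')\in\bar J^-w_2(\xi'),
\]
and $\langle Se,e\rangle-\langle S'e',e'\rangle\le3k|e-e'|^2$ for all $e,e'\in\R^n$.
\end{lemma}

\section{Formulation of the problem and related envelopes}

The coefficients are Borel functions, and only their values for $x\in\bar D$ matter. We assume the following, for some constant $L$.
\begin{itemize}
\item[(H3.1)] $b$ and $\sigma$ are bounded by $L$, are $L$-Lipschitz in $x$, and are continuous in $t$ for each fixed $(x,a)$.
\item[(H3.2)] $f$ is $L$-Lipschitz in $(x,y,z)$ and continuous in $t$ for each fixed $(x,y,z,a)$, and $|f(t,x,0,0,a)|\le L$. The functions $g$ and $\Phi$ are continuous, and $g$ is $L$-Lipschitz in $y$.
\item[(H3.3)] $H$ is continuous.
\end{itemize}

\begin{remark}
Since $D$ is bounded, (H3.1) and (H3.2) follow from the assumptions with the same labels in \cite{LT}. Given these, (H3.3) concerns only the variable $t$. It is automatic if the continuity of $b,\sigma,f$ in $t$ is uniform in $a$, for instance if they do not depend on $t$. In \cite{LT} it enters the proof of Proposition 4.1, where the function $F_0$ (our $\cL\psi$ below) is taken to be continuous. Section 5.2 shows that it cannot be omitted.
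\end{remark}

Each $H^a$ is continuous, and there is a constant $C_0$ such that
\begin{equation}\label{lip}
|H^a(q,y,p,A)-H^a(q,y',p',A')|\le C_0\big(|y-y'|+|p-p'|+|A-A'|\big)
\end{equation}
for all $a$. The same bound then holds for $H$. Convexity of $D$ gives
\begin{equation}\label{convex}
\langle\nabla\phi(x),x-x'\rangle\le0\qquad(x\in\partial D,\ x'\in\bar D).
\end{equation}

Let $\cU_t$ be the set of progressively measurable $U$-valued processes on $[t,T]$. For $(t,x)\in Q$ and $u\in\cU_t$, equation \eqref{sde} has a unique continuous adapted solution $(X,K)$; see \cite{LS} and \cite[Chapter 4]{PR1}. It\^o's formula for $\phi(X)$ writes $K$ as a bounded process plus a stochastic integral with bounded integrand. Hence $Ee^{\mu K_T}$ is bounded uniformly in $(t,x,u)$ for each $\mu$, and Lemma \ref{exist} solves \eqref{bsde}. We attach the superscript $t,x;u$, or only $u$, to these solutions when needed, and set
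\[
W(t,x)=\esssup_{u\in\cU_t}Y_t^{t,x;u}.
\]

For $\psi\in C^2(\R^{1+d})$, with $\nabla$ acting on $x$ only, put
\[
\cL^a\psi=\partial_t\psi+H^a(\cdot,\psi,\nabla\psi,\nabla^2\psi),\qquad
\cL\psi=\sup_{a\in U}\cL^a\psi,\qquad
\cN\psi=\partial_n\psi+g(\cdot,\psi).
\]

\begin{lemma}\label{ito}
Fix $(t,x,u)$, stopping times $t\le\tau\le\rho\le T$, and $\Lambda\in\cF_\tau$. Suppose that on $\Lambda$ we have $Y_\rho\le\psi(\rho,X_\rho)$ and, for $\tau\le s<\rho$,
\[
\cL^{u_s}\psi(s,X_s)\le0,\qquad \cN\psi(s,X_s)\le0\ \text{ if }X_s\in\partial D.
\]
Then $Y_\tau\le\psi(\tau,X_\tau)$ on $\Lambda$. The same holds with the four inequalities involving $\psi$ reversed.
\end{lemma}

\begin{proof}
Let $\Delta_s=Y_s-\psi(s,X_s)$ and $N_s=Z_s-\sigma^\top(s,X_s,u_s)\nabla\psi(s,X_s)$. It\^o's formula gives $-d\Delta=F\,ds+G\,dK-N\,dB$ with
\[
|F_s-\cL^{u_s}\psi(s,X_s)|\le L(|\Delta_s|+|N_s|),\qquad |G_s-\cN\psi(s,X_s)|\le L|\Delta_s|.
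\]
Since $dK$ is carried by $\{s:X_s\in\partial D\}$, Lemma \ref{linear} applies to $\Delta$, respectively to $-\Delta$.
\end{proof}

One weight function will give boundedness and the terminal condition, and will also serve in the comparison principle.

\begin{lemma}\label{weight}
For each $M>0$ there is a positive $\chi\in C^2(\R^{1+d})$ with $\chi(T,\cdot)\le1$ on $\bar D$ and
\[
\partial_t\chi+C_0(\chi+|\nabla\chi|+|\nabla^2\chi|)\le-M\ \text{ on }Q,\qquad
\partial_n\chi+L\chi\le-M\ \text{ on }[0,T]\times\partial D.
\]
\end{lemma}

\begin{proof}
Take $\chi=\exp\{\lambda(T-t)-(L+M)\phi(x)\}$ with $\lambda>0$. On $[0,T]\times\partial D$ we have $\partial_n\chi+L\chi=-M\chi\le-M$. On $Q$ the first expression is at most $(C-\lambda)\chi$, and $\chi\ge c>0$, where $C$ and $c$ do not depend on $\lambda$. Choose $\lambda$ large.
\end{proof}

\begin{lemma}\label{barrier}
For each $\eps>0$ there are $\psi^\pm\in C(Q)$ with $|\psi^\pm(T,\cdot)-\Phi|\le3\eps$ such that
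\[
\psi^-(\tau,X_\tau)\le Y_\tau\le\psi^+(\tau,X_\tau)
\]
for all $(t,x,u)$ and all stopping times $\tau$ with values in $[t,T]$.
\end{lemma}

\begin{proof}
Take a polynomial $\Phi_\eps$ with $|\Phi_\eps-\Phi|\le\eps$ on $\bar D$. Choose $M$ so that $|\cL^a(\Phi_\eps\pm\eps)|$ and $|\cN(\Phi_\eps\pm\eps)|$ are at most $\eps M$ on $Q$, for all $a$. With $\chi$ from Lemma \ref{weight}, put $\psi^\pm=\Phi_\eps\pm\eps(1+\chi)$. By \eqref{lip} and the Lipschitz property of $g$, we have $\pm\cL^a\psi^\pm\le0$ on $Q$ and $\pm\cN\psi^\pm\le0$ on $[0,T]\times\partial D$. As $\psi^-(T,\cdot)\le\Phi\le\psi^+(T,\cdot)$, Lemma \ref{ito} applies with $\rho=T$ and $\Lambda=\Omega$.
\end{proof}

\begin{definition}
A \emph{history} is a quadruple $\pi=(t,x,u,\tau)$, where $(t,x)\in Q$, $u\in\cU_t$, and $\tau$ is a stopping time with values in $[t,T]$. Its continuations, its endpoint and its conditional value are
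\[
\cU(\pi)=\{v\in\cU_t:v=u\text{ on }[t,\tau)\},\qquad
q_\pi=(\tau,X_\tau^{t,x;u}),\qquad
R_\pi=\esssup_{v\in\cU(\pi)}Y_\tau^{t,x;v}.
\]
\end{definition}

If $\tau=t$, then $q_\pi=(t,x)$ and $R_\pi=W(t,x)$. The next lemma is pathwise uniqueness together with a countable pasting of controls. It is proved in Section 5.1.

\begin{lemma}\label{paste}
Let $\pi=(t,x,u,\tau)$ be a history.
\begin{itemize}
\item[\rm(i)] For every $v\in\cU(\pi)$, we have $(X^v,K^v)=(X^u,K^u)$ on $[t,\tau]$.
\item[\rm(ii)] For every $\eps>0$, there is $v\in\cU(\pi)$ with $Y^v_\tau\ge R_\pi-\eps$.
\end{itemize}
\end{lemma}

We come to the main construction. Call a relatively open set $O\subset Q\times\R$ \emph{avoided} if $P\{(q_\pi,R_\pi)\in O\}=0$ for every history $\pi$. Let $\Gamma$ be the complement of the union of all avoided sets, and define
\[
W^+(q)=\max\{y:(q,y)\in\Gamma\},\qquad W^-(q)=\min\{y:(q,y)\in\Gamma\}.
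\]

\begin{proposition}\label{env}
The functions $W^+$ and $-W^-$ are well defined and upper semicontinuous on $Q$. Moreover $W^\pm(T,\cdot)=\Phi$, and
\begin{equation}\label{sandwich}
W^-(q_\pi)\le R_\pi\le W^+(q_\pi)\qquad\text{for every history }\pi.
\end{equation}
\end{proposition}

\begin{proof}
Since $Q\times\R$ has a countable base, the union of all avoided sets is a union of countably many of them. So $(q_\pi,R_\pi)\in\Gamma$ almost surely, for each $\pi$. Taking $\tau=t$ shows that $\Gamma$ has a point above every $(t,x)\in Q$. By Lemmas \ref{barrier} and \ref{paste}(i), $\psi^-(q_\pi)\le R_\pi\le\psi^+(q_\pi)$. Hence the closed set $\Gamma$ lies in $\{(q,y):\psi^-(q)\le y\le\psi^+(q)\}$, and is compact. This gives the existence and semicontinuity of $W^\pm$, as well as \eqref{sandwich}. It also gives $|W^\pm(T,\cdot)-\Phi|\le3\eps$ for every $\eps>0$.
\end{proof}

\section{Viscosity solutions of the HJB equation}

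\begin{definition}\label{visc}
An upper semicontinuous $V:Q\to\R$ is a \emph{viscosity subsolution} of \eqref{hjb} if $V(T,\cdot)\le\Phi$ and the following holds. Whenever $\psi\in C^2(\R^{1+d})$ and $V-\psi$ has a local maximum $0$, relative to $Q$, at a point $q=(t,x)$ with $t<T$,
\[
\cL\psi(q)\ge0,\qquad\text{or}\qquad x\in\partial D\ \text{ and }\ \cN\psi(q)\ge0.
\]
A lower semicontinuous $V$ is a \emph{viscosity supersolution} if $V(T,\cdot)\ge\Phi$ and the same alternative, with $\le0$ in place of $\ge0$, holds at local minima. A \emph{viscosity solution} is a function that is both.
\end{definition}

Polynomial test functions give the same notion: replace $\psi$ by its second-order Taylor polynomial at $q$ plus or minus $\eps|\cdot-q|^2$, and let $\eps\to0$. So for continuous $V$ this agrees with the definition in \cite{LT}, which uses $C^3$ test functions.

Assumptions (H3.1)--(H3.3) are in force throughout this section.

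\begin{proposition}\label{sub}
$W^+$ is a viscosity subsolution of \eqref{hjb}.
\end{proposition}

\begin{proof}
Suppose the alternative fails for $\psi$ at $q_0=(t_0,x_0)$. Thus $\cL\psi(q_0)<0$, and $\cN\psi(q_0)<0$ if $x_0\in\partial D$. Adding $|q-q_0|^4$ to $\psi$, we may assume that $W^+\le\psi-|q-q_0|^4$ near $q_0$, with equality at $q_0$.

Put $\tilde\psi=\psi-r^4$ and $Q_r=\{q\in Q:|q-q_0|\le r\}$. By continuity we can fix $r\in(0,T-t_0)$ so small that
\[
\cL\tilde\psi\le0\text{ on }Q_r,\qquad
\cN\tilde\psi\le0\text{ on }Q_r\cap\{x\in\partial D\},\qquad
W^+\le\tilde\psi\text{ on }Q\cap\{|q-q_0|=r\}.
\]
(If $x_0\in D$, the second set is empty for small $r$.)

The open set $\{(q,y):|q-q_0|<r,\ y>\tilde\psi(q)\}$ contains the point $(q_0,W^+(q_0))$ of $\Gamma$, so it is not avoided. Hence there is a history $\pi=(t,x,u,\tau)$ for which
\[
\Lambda=\{|q_\pi-q_0|<r,\ R_\pi>\tilde\psi(q_\pi)\}\in\cF_\tau
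\]
has positive probability. Take any $v\in\cU(\pi)$, and let
\begin{equation}\label{exit}
\rho=\inf\{s\ge\tau:|(s,X^v_s)-q_0|\ge r\}\wedge T,\qquad \pi'=(t,x,v,\rho).
\end{equation}
On $\Lambda$, the path $(s,X_s^v)$ stays in $Q_r$ during $[\tau,\rho]$. It ends at distance exactly $r$ from $q_0$, because $t_0+r<T$. So \eqref{sandwich} gives
\[
Y^v_\rho\le R_{\pi'}\le W^+(q_{\pi'})\le\tilde\psi(\rho,X_\rho^v)\qquad\text{on }\Lambda.
\]
By Lemma \ref{ito}, $Y_\tau^v\le\tilde\psi(q_\pi)$ on $\Lambda$. Since $v$ was arbitrary, $R_\pi\le\tilde\psi(q_\pi)$ on $\Lambda$, a contradiction.
\end{proof}

\begin{proposition}\label{super}
$W^-$ is a viscosity supersolution of \eqref{hjb}.
\end{proposition}

\begin{proof}
Suppose the alternative fails for $\psi$ at $q_0=(t_0,x_0)$. Then $\cL^a\psi(q_0)>0$ for some $a\in U$, and $\cN\psi(q_0)>0$ if $x_0\in\partial D$. We may assume that $W^-\ge\psi+2|q-q_0|^4$ near $q_0$, with equality at $q_0$. For small $r\in(0,T-t_0)$, the function $\tilde\psi=\psi+r^4$ satisfies
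\[
\cL^a\tilde\psi\ge0\text{ on }Q_r,\qquad
\cN\tilde\psi\ge0\text{ on }Q_r\cap\{x\in\partial D\},\qquad
W^-\ge\tilde\psi+r^4\text{ on }Q\cap\{|q-q_0|=r\}.
\]
Since $(q_0,W^-(q_0))\in\Gamma$, there is a history $\pi=(t,x,u,\tau)$ for which
\[
\Lambda=\{|q_\pi-q_0|<r,\ R_\pi<\tilde\psi(q_\pi)\}
\]
has positive probability. Let $v$ equal $u$ before $\tau$ and $a$ from $\tau$ on, and define $\rho$ and $\pi'$ by \eqref{exit}. Lemma \ref{paste} provides $w\in\cU(\pi')\subset\cU(\pi)$ such that $X^w=X^v$ on $[t,\rho]$ and
\[
Y_\rho^w\ge R_{\pi'}-r^4\ge W^-(q_{\pi'})-r^4\ge\tilde\psi(\rho,X^w_\rho)\qquad\text{on }\Lambda.
\]
As $w=a$ on $[\tau,\rho)$, Lemma \ref{ito} yields $R_\pi\ge Y_\tau^w\ge\tilde\psi(q_\pi)$ on $\Lambda$, a contradiction.
\end{proof}

\begin{proposition}\label{comp}
If $V_1$ is a viscosity subsolution and $V_2$ a viscosity supersolution of \eqref{hjb}, then $V_1\le V_2$ on $Q$.
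\end{proposition}

\begin{proof}
Take $\chi$ from Lemma \ref{weight} with $M=1$. Suppose that $m=\max_Q(V_1-V_2)/\chi$ is positive. It is attained at some $q_0=(t_0,x_0)$, and $t_0<T$. Set
\[
\theta=m\chi+|\cdot-q_0|^4,\qquad \gamma=g(q_0,V_2(q_0))-\tfrac m2,\qquad
w_1=V_1-\theta+\gamma\phi,\qquad w_2=V_2+\gamma\phi.
\]
Then $w_1-w_2\le0$, with equality only at $q_0$. If $x_0\in\partial D$, the identity $V_1(q_0)-V_2(q_0)=m\chi(q_0)$ gives
\begin{equation}\label{gamma}
\partial_n\theta(q_0)-\gamma+g(q_0,V_1(q_0))\le m(\partial_n\chi+L\chi)(q_0)+\tfrac m2\le-\tfrac m2.
\end{equation}

\emph{Step 1: doubling the variables.} Let $C_1=\max w_1-\min w_2$. For each integer $k\ge1$, use (H3.3) to choose $l\ge k$ such that
\begin{equation}\label{time}
|H(t,x,y,p,A)-H(t',x,y,p,A)|\le\tfrac1k
\quad\text{if }\ \tfrac l2|t-t'|^2\le C_1,\ \ |y|+|p|+|A|\le k^2.
\end{equation}
Let $q=(t,x)$ and $q'=(t',x')$, which depend on $k$, maximize
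\[
w_1(q)-w_2(q')-\tfrac k2|x-x'|^2-\tfrac l2|t-t'|^2
\]
over $Q\times Q$. Comparing with $(q_0,q_0)$, we get
\[
\tfrac k2|x-x'|^2+\tfrac l2|t-t'|^2\le w_1(q)-w_2(q')\le C_1.
\]
By semicontinuity, every limit point of $(q,q')$ as $k\to\infty$ is a diagonal point at which $w_1-w_2\ge0$. It is therefore $(q_0,q_0)$. Using semicontinuity again, we obtain
\begin{equation}\label{limits}
q,q'\to q_0,\qquad k|x-x'|^2\to0,\qquad V_1(q)\to V_1(q_0),\qquad V_2(q')\to V_2(q_0).
\end{equation}

Apply Lemma \ref{CI} in the variables $(\sqrt{l/k}\,t,\,x)$, and let $A,A'$ be the spatial blocks of $S,S'$. Put $c=l(t-t')$ and $p=k(x-x')$. We obtain an element of $\bar J^+V_1(q)$ and an element of $\bar J^-V_2(q')$ whose time derivatives, spatial gradients and spatial Hessians are, respectively,
\begin{align*}
&c+\partial_t\theta(q),&&p_1=p+\nabla\theta(q)-\gamma\nabla\phi(x),&&A_1=A+\nabla^2\theta(q)-\gamma\nabla^2\phi(x);\\
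&c,&&p_2=p-\gamma\nabla\phi(x'),&&A_2=A'-\gamma\nabla^2\phi(x').
\end{align*}

\emph{Step 2: the boundary alternatives are excluded.} Let $k$ be large. Then $t,t'<T$, and $x$ or $x'$ can lie on $\partial D$ only if $x_0$ does. By \eqref{convex}, \eqref{gamma}, \eqref{limits} and the choice of $\gamma$,
\begin{align*}
\langle\nabla\phi(x),p_1\rangle+g(q,V_1(q))&\le-\tfrac m2+o(1)<0&&\text{if }x\in\partial D,\\
\langle\nabla\phi(x'),p_2\rangle+g(q',V_2(q'))&\ge\tfrac m2+o(1)>0&&\text{if }x'\in\partial D.
\end{align*}
These strict inequalities persist at boundary points of the sequences that define the closed jets. So the first alternative of Definition \ref{visc} eventually holds along those sequences, and by continuity of $H$,
\begin{equation}\label{ineq}
c+\partial_t\theta(q)+H(q,V_1(q),p_1,A_1)\ \ge\ 0\ \ge\ c+H(q',V_2(q'),p_2,A_2).
\end{equation}

\emph{Step 3: the contradiction.} Write $y=V_2(q')$ and $\kappa=C_0(\theta+|\nabla\theta|+|\nabla^2\theta|)(q_0)$. We claim that
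\begin{align*}
H(q,V_1(q),p_1,A_1)&\le H\big(t,x,y,p_2,A-\gamma\nabla^2\phi(x')\big)+\kappa+o(1)\\
&\le H(t,x',y,p_2,A_2)+\kappa+o(1)\\
&\le H(t',x',y,p_2,A_2)+\kappa+o(1).
\end{align*}
The first line follows from \eqref{lip}, \eqref{limits} and $\phi\in C^2$. For the second, fix $a$ and let $\sigma_1=\sigma(t,x,a)$, $\sigma_2=\sigma(t,x',a)$. The matrix inequality of Lemma \ref{CI}, applied to their columns, gives
\[
\tr(\sigma_1\sigma_1^\top A)-\tr(\sigma_2\sigma_2^\top A')\le3k|\sigma_1-\sigma_2|^2\le3L^2k|x-x'|^2.
\]
The remaining terms of $H^a$ differ by at most $C(1+|p|)|x-x'|$, with $C$ independent of $a$ and $k$. Both bounds tend to $0$ by \eqref{limits}. The third line is \eqref{time}, since $|y|+|p_2|+|A_2|=O(k)$.

Inserting the claim in \eqref{ineq} and letting $k\to\infty$, we find $\partial_t\theta(q_0)+\kappa\ge0$. But $\theta$ agrees with $m\chi$ to second order at $q_0$, so Lemma \ref{weight} gives $\partial_t\theta(q_0)+\kappa\le-m$.
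\end{proof}

The three propositions combine into the main result.

\begin{theorem}\label{main}
Assume {\rm(H3.1)--(H3.3)}. Then each $W(t,x)$ is almost surely constant. The resulting function $W$ is continuous on $Q$ and is the unique viscosity solution of \eqref{hjb}. Moreover, $R_\pi=W(q_\pi)$ for every history $\pi$.
\end{theorem}

\begin{proof}
Propositions \ref{sub}--\ref{comp} give $W^+\le W^-$, and $W^-\le W^+$ by definition. So $W^+=W^-$ is a continuous viscosity solution. By \eqref{sandwich}, $R_\pi=W^+(q_\pi)$ for every history. Taking $\tau=t$ gives $W(t,x)=W^+(t,x)$ almost surely. Uniqueness follows from Proposition \ref{comp}.
\end{proof}

The DPP was not used, and it now follows. For $t\le s\le T$ and bounded $\cF_s$-measurable $\eta$, let $G^{t,x;u}_{t,s}[\eta]$ be the value at time $t$ of the solution of \eqref{bsde} on $[t,s]$ with terminal value $\eta$.

\begin{corollary}
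For $(t,x)\in Q$ and $s\in[t,T]$,
\[
W(t,x)=\esssup_{u\in\cU_t}G_{t,s}^{t,x;u}\big[W(s,X_s^{t,x;u})\big].
\]
\end{corollary}

\begin{proof}
Fix $u$, let $\pi=(t,x,u,s)$, and put $I=G^{t,x;u}_{t,s}[W(q_\pi)]$. Since $Y_s^u\le R_\pi=W(q_\pi)$, Lemma \ref{linear} gives $Y_t^u\le I$. This proves ``$\le$''. Now take $v$ from Lemma \ref{paste}(ii). On $[t,s]$, the process $Y^v$ solves the equation that defines $I$, with a terminal value at least $W(q_\pi)-\eps$. By Lemma \ref{linear}, $E(I-W(t,x))^+\le E(I-Y_t^v)^+\le C\eps$. Let $\eps\to0$.
\end{proof}

\begin{remark}
The estimates of \cite{LT} also give H\"older moduli for $W$ when $g$ is smooth and $\Phi$ is Lipschitz, and neither these moduli nor the DPP proved there rely on (H3.3). We do not reprove those auxiliary results in that form.
\end{remark}

\section{Appendix}

\subsection{Proofs of Lemmas \ref{linear} and \ref{paste}}

\begin{proof}[Proof of Lemma \ref{linear}]
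Replacing $\rho$ by $\tau$ outside $\Lambda$, we may assume that the hypotheses hold on all of $\Omega$. Let $\alpha=L\operatorname{sgn}\Delta$ and $\beta=LN/|N|$, with $\beta=0$ where $N=0$. For $\tau\le s\le\rho$ put
\[
\cE_s=\exp\Big\{\int_\tau^s\alpha_r\,(dr+dK_r)+\int_\tau^s\beta_r\,dB_r-\frac12\int_\tau^s|\beta_r|^2dr\Big\}.
\]
As $|\alpha|,|\beta|\le L$, the inequalities of H\"older and Doob give $\|\sup_s\cE_s\|_{L^2}\le C$, with $C$ as in the statement. By It\^o's formula,
\[
d(\cE\Delta)=\cE\big[(L|\Delta|+L|N|-F)\,ds+(L|\Delta|-G)\,dK+(N+\Delta\beta)\,dB\big].
\]
So $\cE\Delta$ is a local submartingale on $[\tau,\rho]$. Since $\sup_s|\cE_s\Delta_s|$ is integrable, it is a submartingale. Thus $\mathbf 1_\Lambda\Delta_\tau^+\le E[\mathbf 1_\Lambda\cE_\rho\Delta_\rho^+\mid\cF_\tau]$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{paste}]
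(i) Apply It\^o's formula to $|X^u-X^v|^2$, stopped at $\tau$. Both reflection terms are nonpositive by \eqref{convex}. So $h(s)=E|X^u_{s\wedge\tau}-X^v_{s\wedge\tau}|^2$ satisfies $h(s)\le C\int_t^sh(r)\,dr$, and $h=0$. By \eqref{sde}, $\nabla\phi(X^u)\,dK^u=\nabla\phi(X^u)\,dK^v$ on $[t,\tau]$. Since $|\nabla\phi|=1$ on $\partial D$, we get $K^u=K^v$ there.

(ii) An essential supremum is attained along a countable family, so $R_\pi=\sup_iY_\tau^{v^i}$ for some $v^i\in\cU(\pi)$. It is finite by Lemma \ref{barrier}. Hence there is a partition $(\Lambda_i)\subset\cF_\tau$ of $\Omega$ with $Y_\tau^{v^i}\ge R_\pi-\eps$ on $\Lambda_i$. Set $v=v^i$ on $\Lambda_i$. All the $v^i$ equal $u$ before $\tau$, so $v$ is progressively measurable and belongs to $\cU(\pi)$.

The controls $v$ and $v^i$ agree before the stopping time that equals $T$ on $\Lambda_i$ and $\tau$ elsewhere. By (i), they have the same $(X,K)$ on $\Lambda_i$. Lemma \ref{linear}, applied to $\pm(Y^v-Y^{v^i})$ with $\rho=T$ and $\Lambda=\Lambda_i$, gives $Y^v_\tau=Y_\tau^{v^i}\ge R_\pi-\eps$ on $\Lambda_i$.
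\end{proof}

\subsection{Continuity of the Hamiltonian cannot be omitted}

Fix $t_0\in(0,T)$ and take
\[
U=\{1,2,\dots\},\qquad b=0,\quad\sigma=0,\quad g=0,\quad\Phi=0,\qquad f(t,a)=\min\{1,\,a|t-t_0|\}.
\]
These data satisfy assumptions (H3.1) and (H3.2) of \cite{LT}. Since $f\le1$, we have $W(t,x)\le T-t$, and constant controls $a\to\infty$ show that $W(t,x)=T-t$. On the other hand, $H=\mathbf 1_{\{t\ne t_0\}}$. For $x\in D$, the test function $\psi=W$ gives $\cL\psi(t_0,x)=-1<0$. So $W$ is not a viscosity subsolution.

\end{document}
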